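\documentclass[a4paper]{amsart}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}
\usepackage{fullpage}

\newcommand{\BC}{{\mathbb C}} \newcommand{\BE}{{\mathbb E}} \newcommand{\BF}{{\mathbb F}}
\newcommand{\BP}{{\mathbb P}} \newcommand{\BQ}{{\mathbb Q}} \newcommand{\BZ}{{\mathbb Z}}
\newcommand{\CO}{{\mathcal O}} \newcommand{\CP}{{\mathcal P}} \newcommand{\CQ}{{\mathcal Q}}
\newcommand{\fa}{{\mathfrak a}} \newcommand{\fb}{{\mathfrak b}} \newcommand{\fc}{{\mathfrak c}}
\newcommand{\fd}{{\mathfrak d}} \newcommand{\fl}{{\mathfrak l}} \newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\Cl}{{\mathrm{Cl}}} \newcommand{\Gal}{{\mathrm{Gal}}} \newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\SL}{{\mathrm{SL}}} \newcommand{\PGL}{{\mathrm{PGL}}} \newcommand{\PSL}{{\mathrm{PSL}}}
\newcommand{\Nrd}{{\mathrm{Nrd}}} \newcommand{\ord}{{\mathrm{ord}}} \newcommand{\rank}{{\mathrm{rank}}}
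\newcommand{\Sel}{{\mathrm{Sel}}} \newcommand{\St}{{\mathrm{St}}} \newcommand{\dist}{{\mathrm{dist}}}
\font\cyr=wncyr10
\newcommand{\Sha}{\hbox{\cyr X}}
\newcommand{\wh}{\widehat} \newcommand{\wt}{\widetilde} \newcommand{\ov}{\overline}
\newcommand{\ra}{\rightarrow}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section] \newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma} \newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark} \newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Tate--Shafarevich groups at primes dividing the class number]{Horizontal variation of Tate--Shafarevich groups\\ at primes dividing the class number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a non-CM elliptic curve over $\BQ$ and $p$ a prime outside a finite set depending on $E$. Let $K$ be an imaginary quadratic field of large discriminant $D_K$, with Hilbert class field $H_K$. Suppose that the $p$-part $m_K$ of its class number is at most $c(\log|D_K|)^{1/3}/\log\log|D_K|$. We prove that $\Sha(E/H_K)^\chi$ is finite with trivial $\fp_\chi$-part for at least
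$$\exp\big(c\log|D_K|/(m_K^2\log\log|D_K|)\big)$$
class group characters $\chi$. Burungale, Hida and Tian obtained $(\log|D_K|)^{1-\epsilon}$ characters, assuming that $m_K=1$ and, for root number $-1$, that $p$ splits in $K$.

The proof combines a rigidity property of special points with an argument from the theory of locally decodable codes. It needs small primes with prescribed splitting in $K$. The recently announced quasi-Riemann hypothesis supplies these for all large $|D_K|$. Without it, the result holds for all but $O(X^\epsilon)$ fields with $|D_K|\le X$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a fixed prime $p$, one expects the $p$-part of the Tate--Shafarevich group to vanish for many members of a natural family of twists of an elliptic curve. Euler systems reduce this to the non-vanishing modulo $p$ of a period or of a special point. The family may be vertical, with a fixed base field and characters of growing conductor. It may also be horizontal, with a varying base field and unramified characters. This article concerns the horizontal family of class group characters of imaginary quadratic fields.

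A feature of the vertical theory is relevant here. The theorems of Ferrero--Washington \cite{FW} and Washington \cite{Was} on cyclotomic class numbers require the non-vanishing modulo $p$ of a trace over a finite subgroup. So do the theorems of Vatsal \cite{V1,V2} and Cornut \cite{C} on anticyclotomic towers. In those works the subgroup is fixed. In the horizontal family, a trace appears as soon as $p$ divides the class number, since a character modulo $p$ is trivial on the Sylow $p$-subgroup. That subgroup varies with the field, and its order is unbounded.

We fix some notation. Let $E$ be an elliptic curve over $\BQ$. Let $K$ be an imaginary quadratic field with discriminant $D_K$, class group $\Cl_K$, class number $h_K$ and Hilbert class field $H_K$. We identify $\Cl_K$ with $\Gal(H_K/K)$ and put
$$m_K=\text{the largest power of $p$ dividing $h_K$}.$$
For $\chi\in\wh\Cl_K$ and a $\BZ[\Cl_K]$-module $M$, write $M^\chi$ for the $\chi$-eigenspace of $M\otimes\BZ[\chi]$. A fixed embedding $\iota_p:\ov\BQ\hookrightarrow\BC_p$ singles out a prime $\fp_\chi$ of $\BZ[\chi]$.

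\begin{defn}
A character $\chi\in\wh\Cl_K$ is algebraically $p$-regular for $E$ if
\begin{itemize}
\item $\rank_{\BZ[\chi]}E(H_K)^\chi=\ord_{s=1}L(s,E,\chi)\le1$, and
\item $\Sha(E/H_K)^\chi$ is finite and its $\fp_\chi$-part is trivial.
\end{itemize}
\end{defn}

Suppose that $E$ has no CM and that $p$ lies outside a finite set depending on $E$. Burungale, Hida and Tian \cite{BHT} showed that there are $\gg_\epsilon(\log|D_K|)^{1-\epsilon}$ such characters, under two hypotheses on $K$:
\begin{itemize}
\item[(i)] $p\nmid h_K$;
\item[(ii)] $p$ splits in $K$, or some class group twist of $E$ has root number $+1$.
\end{itemize}
They describe (i) as seemingly essential, both for the Fourier analysis and for the control of the Tate--Shafarevich group. Our main result relaxes (i), removes (ii) and enlarges the lower bound.

\begin{thm}\label{main0}
There is an absolute constant $c>0$ with the following property. Let $E$ be a non-CM elliptic curve over $\BQ$. There is a finite set of primes $\Sigma_E$ such that, for $p\notin\Sigma_E$,
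\begin{equation}\label{count}
\#\Big\{\chi\in\wh\Cl_K\ \Big|\ \text{$\chi$ is algebraically $p$-regular for $E$}\Big\}\ \ge\ m_K\exp\Big(\frac{c\log|D_K|}{m_K^2\log\log|D_K|}\Big).
\end{equation}
Here $K$ is any imaginary quadratic field with $|D_K|$ large in terms of $E$ and $p$, and with
\begin{equation}\label{range}
m_K\le\frac{c(\log|D_K|)^{1/3}}{\log\log|D_K|}.
\end{equation}
\end{thm}

The proof uses the quasi-Riemann hypothesis for Dedekind zeta functions (Theorem \ref{QRH}), which was announced in 2026 and is available in preprints. It serves only to produce small primes. The following version does not depend on it.

\begin{thm}\label{main1}
Let $E$ and $p\notin\Sigma_E$ be as above, and let $\epsilon>0$. There is $c=c(\epsilon)>0$ such that \eqref{range} implies \eqref{count} for all but $O_{E,p,\epsilon}(X^\epsilon)$ of the imaginary quadratic fields with $|D_K|\le X$.
\end{thm}

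\begin{remark}
(1). For $p\nmid h_K$ the bound is $|D_K|^{c/\log\log|D_K|}$. Throughout the range \eqref{range} it exceeds $\exp((\log|D_K|)^{1/3})$. The prime $p$ may be split, inert or ramified in $K$, and the root number is arbitrary.

(2). The Cohen--Lenstra heuristics predict that \eqref{range} holds for $100\%$ of the fields $K$, whereas (i) should have density $\prod_{j\ge1}(1-p^{-j})$. We do not prove either prediction.

(3). Each character that we count has a unit toric period or an indivisible Heegner point. When $p\nmid h_K$, it then follows from \cite[\S2.4 and \S3.6]{BHT} that its analytic Sha is also prime to $\fp_\chi$, after enlarging $\Sigma_E$. We do not discuss analytic Sha when $p\mid h_K$.

(4). The theorems fall short of what one expects. It is predicted in \cite{BHT} that there are $\gg h_K^{1-\epsilon}$ characters when $p\nmid h_K$, and we do not reach any fixed power of $h_K$. The range \eqref{range} should also be far from optimal. Some restriction on $m_K$ is presumably needed, since all characters are congruent to the trivial one when $\Cl_K$ is a $p$-group.
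\end{remark}

We now outline the proof, starting with root number $+1$. Put $G=\Cl_K$, and let $H$ be its Sylow $p$-subgroup. A form $f$ on a definite quaternion algebra gives a function $F:G\ra\ov\BF_p$ through the special points. The number of characters with unit period is $m_K$ times the dimension of the space spanned by the translates of
$$F_H(x)=\sum_{g\in H}F(gx).$$
When $H\ne1$, equidistribution of the special points does not even show that $F_H\neq0$.

To a product $q$ of small split primes we attach a coordinate $u_q:G\ra\BP^1(\BZ/q)$. On a suitable large subset of $G$, many translates of $F_H$ take the form
\begin{equation}\label{shape}
x\mapsto\sum_{g\in H}\phi_g(u_q(gx)),
\end{equation}
and the functions $\phi_1$ which arise span a space of dimension at least $q$. It remains to see that not too many of the expressions \eqref{shape} vanish.

The key is a rigidity statement, Proposition \ref{rigid}. If $u_\ell(gx)$ is nearly a function of $u_\ell(x)$ for most small split primes $\ell$, then the class $g$ contains an ideal of small norm. This cannot happen for a non-trivial class of small odd order. Rigidity involves only two of the points $gx$ at a time. To treat all $m_K$ of them, we regard the tuples $(\phi_g)$ for which \eqref{shape} vanishes as a locally decodable code, and bound its rate by the sampling argument of Katz--Trevisan \cite{KT}. The translates of $F_H$ then span a space of dimension at least $q/10$.

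For root number $-1$, we reduce the Heegner points modulo a small inert prime and apply the same result to the supersingular locus. This is the method of Jochnowitz congruences (\cite{BD1}, \cite{V2}, \cite{C}). It is noted in \cite{BHT} that it applies to the fields in which a fixed prime is inert. Our estimates are uniform in the quaternion algebra, so the prime may vary with $K$. For either sign, Nekov\'a\v{r}'s Euler system bounds \cite{N0,N}, with the constants evaluated in \cite{BHT}, deal with the characters of order prime to $p$. A control argument then passes to the full Hilbert class field.

In characteristic zero, a positive power of $|D_K|$ non-vanishing twists was obtained by Michel--Venkatesh \cite{MV} and Templier \cite{Te}; see also Burungale--Tian \cite{BT}. The joint distribution of the points $gx$ is the subject of the mixing conjecture of Michel--Venkatesh \cite{MV1}. For progress on it and on related joint problems, we refer to Khayutin \cite{Kh}, Blomer--Brumley--Khayutin \cite{BBK}, Blomer--Brumley--Radziwi\l\l\ \cite{BBR} and the recent preprint \cite{Mix}. These problems concern a fixed number of points. We need only a linear independence, but we need it for a number of points as large as a power of $\log|D_K|$. The use of small split primes to force special points onto a Hecke correspondence goes back to Edixhoven \cite{Ed}. The passage from an approximate to an exact homomorphism in \S2.3 is in the spirit of Blum--Luby--Rubinfeld \cite{BLR}.

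The plan is as follows. Toric periods and root number $+1$ are treated in \S2, which contains the new arguments. Heegner points and root number $-1$ are treated in \S3. In \S4, we produce the auxiliary primes and deduce the theorems.

\section*{Notation}

We write $\BF$ for the residue field of $\BC_p$. For a finite abelian group $G$, we write $\wh G$ for its group of $\ov\BQ^\times$-valued characters. For an order or a $\BQ$-algebra $R$, we put $\wh R=R\otimes\wh\BZ$. The quadratic character of $K$ is $\eta_K$.

Finite sets carry the uniform probability measure unless another measure is specified. The density of a subset is its measure. The \emph{discrepancy} of a random variable with values in a finite set is the total variation distance between its law and the uniform law.

\section{Toric Periods}

This section deals with definite quaternion algebras. We fix the data in \S2.1 and record equidistribution estimates in \S2.2. The rigidity statement is proved in \S2.3 and applied to linear relations in \S2.4. The non-vanishing theorem follows in \S2.5, and its consequence for Tate--Shafarevich groups in \S2.6.

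\subsection{Setup}

Let $p$ be an odd prime and $K$ an imaginary quadratic field. Fix a real number $A\ge10$, and put
$$D=D_K,\qquad G=\Cl_K,\qquad\lambda=\log|D|,\qquad L=\lambda^A.$$
In \S2.1--\S2.5, we assume that $|D|$ is large in terms of $A$. Implied constants are absolute, and $o(1)$ denotes a quantity tending to $0$ as $|D|\ra\infty$, uniformly in the other data.

Let $B$ be a definite quaternion algebra over $\BQ$ containing $K$. Let $R\supset\CO_K$ be an order of $B$ with reduced discriminant $N_R$, and let $\CP$ be a set of primes. We suppose the following.
\begin{itemize}
\item[(S1)] $N_R\le L^2$.
\item[(S2)] $\CP\subset[L,2L]$ and $|\CP|\ge L^{9/10}$. Every $\ell\in\CP$ splits in $K$, does not divide $N_R$, and is congruent to $1$ modulo $8p\gcd(N_R,D)$.
\end{itemize}

Put $U=\wh R^\times$ and $\Omega=B^\times\backslash\wh B^\times$, with its invariant probability measure $\mu$. For an open subgroup $V$ with $\wh\BZ^\times\subset V\subset U$, let $X_V=\Omega/V$ be the Shimura set, with the measure induced by $\mu$. A \emph{$V$-component} is a fibre of
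$$\Nrd:\Omega\ra\BQ_+^\times\backslash\wh\BQ^\times/\Nrd(V).$$
We use three standard facts.
\begin{itemize}
\item[(F1)] An order of $B$ has at most $24$ units. Hence every point of $X_V$ has measure at least $1/(12|X_V|)$. By the mass formula, $|X_U|\le L^{O(1)}$.
\item[(F2)] A prime $\ell\equiv1\bmod 8\gcd(N_R,D)$ lies in $\Nrd(R_v^\times)$ for every $v\neq\ell$. Indeed, $\Nrd(R_v^\times)=\BZ_v^\times$ unless $v\mid\gcd(N_R,D)$, and then $\ell$ is a square in $\BZ_v$. So if $\ell\nmid N_R$, right multiplication by $B_\ell^\times$ preserves each $U$-component.
\item[(F3)] Suppose that $\ell\nmid N_R$ and $V\supset R_\ell^\times$. The Hecke operator $T_\ell$ has norm at most $2\sqrt\ell$ on the complex functions on $X_V$ with mean zero on every $V$-component. This follows from the theorems of Jacquet--Langlands and Eichler--Shimura.
\end{itemize}

For $\ell\in\CP$, identify $R_\ell$ with $M_2(\BZ_\ell)$ so that $\CO_{K,\ell}$ is the diagonal subring. Put $\varpi_\ell=\mathrm{diag}(1,\ell)\in K_\ell^\times$, and let $\fl$ be the corresponding prime of $K$. We extend the notation $\varpi_n$ multiplicatively to integers $n$ composed of primes of $\CP$. The group
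$$U_0(n)=U\cap\varpi_nU\varpi_n^{-1}$$
is the stabiliser in $U$ of $\infty=[1:0]\in\BP^1(\BZ/n)$. Let $U(n)\subset U$ be the subgroup of elements which are scalar modulo $n$.

We now define coordinates on $G$. By weak approximation, we may choose representatives $\xi_i\in\wh B^\times$ of the points of $X_U$ with trivial components at the primes of $\CP$. Put $R_i=B\cap\xi_i\wh R\xi_i^{-1}$. For each $x\in G$, choose once and for all an idele $t_x\in\wh K^\times$ representing $x$, and an element $\alpha_x\in B^\times$ such that
$$\omega_x:=\alpha_xt_x=\xi_{i(x)}k_x\qquad\text{with }k_x\in U.$$
The special point of $x$ is the image of $\omega_x$ in $X_U$, or in $X_V$ for any $V\supset\wh\CO_K^\times$. Put
$$u_n(x)=k_x\cdot\infty\in\BP^1(\BZ/n),\qquad v(x)=\alpha_x\sqrt D\,\alpha_x^{-1}=\omega_x\sqrt D\,\omega_x^{-1}\in R_{i(x)}.$$
For $\ell\in\CP$, the line $u_\ell(x)$ is an eigenline of $v(x)$ modulo $\ell$, with an eigenvalue independent of $x$.

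\subsection{Equidistribution}

We begin with Duke's theorem \cite{Du}, with polynomial dependence on the level. The derivation is well known (compare \cite{M} and \cite{CU}). We recall it because the algebra $B$ will vary.

\begin{lem}\label{Duke}
There is an absolute constant $\delta\in(0,1)$ with the following property. Let $R'\supset\CO_K$ be an order of $B$ with reduced discriminant $N'\le|D|^{2\delta}$, and put $V=\wh R'^\times$. For every $y\in X_V$, the $x\in G$ with special point $y$ have density $(1+\theta)\mu(y)$, where $|\theta|\le|D|^{-\delta}$.
\end{lem}

\begin{proof}
We have $|X_V|\le N'^{O(1)}$. So it suffices to bound the average over $G$ of each non-constant element $\phi$ of an orthonormal basis of $L^2(X_V)$ by $N'^{O(1)}|D|^{-1/20}$. We choose a basis consisting of pure tensors in automorphic representations.

Suppose that $\phi$ is a quadratic character composed with $\Nrd$. The character has conductor dividing $8N'$, so it is not $\eta_K$, and the average vanishes. Otherwise $\phi$ corresponds to a newform $\sigma$ of weight two, trivial character and level $N'^{O(1)}$. Waldspurger's formula \cite{Wa} gives
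$$\Big|\frac1{h_K}\sum_{x\in G}\phi(t_x)\Big|^2\ll\frac{L(\frac12,\sigma)L(\frac12,\sigma\otimes\eta_K)}{|D|^{1/2}L(1,\eta_K)^2L(1,\mathrm{Ad}\,\sigma)}\prod_{v\mid N'}|I_v|.$$
Here $I_v$ is a bounded multiple of the integral of the normalised matrix coefficient of $\phi_v$ over $K_v^\times/\BQ_v^\times$, where $\CO_{K,v}^\times/\BZ_v^\times$ has volume one. If $v$ is non-split, then $I_v\ll1$. If $v$ is split, we apply the bound of \cite{CHH} for tempered matrix coefficients, relative to a maximal order $\CO_v\supset R'_v$. It gives $I_v\ll[\CO_v^\times:R_v'^\times]$. So the product is at most $N'^{O(1)}$.

Finally, $L(\frac12,\sigma)\ll N'^{O(1)}$ by convexity, and $L(\frac12,\sigma\otimes\eta_K)\ll N'^{O(1)}|D|^{3/8+o(1)}$ by Blomer--Harcos \cite{BH}. We also have $L(1,\mathrm{Ad}\,\sigma)\gg N'^{-1}$ by \cite{HL}, and $L(1,\eta_K)=|D|^{o(1)}$ by Siegel's theorem.
\end{proof}

The next lemma passes from a whole space to its large subsets.

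\begin{lem}\label{sieve}
Let $L^{1000}\le Z\le|D|$, and let $\CP'\subset\CP$ satisfy $|\CP'|\ge|\CP|/2$. Let $(\zeta_\ell)_{\ell\in\CP'}$ be random variables with values in finite sets $Y_\ell$. Suppose that $(\zeta_\ell)_{\ell\mid n}$ has discrepancy at most $1/Z$ whenever $n\le Z$ is a product of distinct primes of $\CP'$. Let $\mathcal E$ be an event of probability at least $Z^{-1/10}$. Then the discrepancy of $\zeta_\ell$ conditioned on $\mathcal E$ is at most $L^{-1/5}$ on average over $\ell\in\CP'$.
\end{lem}

\begin{proof}
Choose subsets $T_\ell'\subset Y_\ell$ at which the conditional discrepancies are attained. The average in question is $\BE(S\mid\mathcal E)$, where
$$S=\frac1{|\CP'|}\sum_{\ell\in\CP'}\Big(1_{T'_\ell}(\zeta_\ell)-\frac{|T'_\ell|}{|Y_\ell|}\Big).$$
Let $j$ be the largest even integer with $(2L)^j\le Z$. Then $j/|\CP'|\le L^{-4/5}$ and $Z^{1/10}\le L^{j/6}$. If the $\zeta_\ell$ were independent and uniform, the $j$-th moment of $S$ would be at most $(j/|\CP'|)^{j/2}$. Each monomial in $S^j$ involves at most $j$ of the variables. Hence
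$$\BE(S^j)\le L^{-2j/5}+2/Z\le3L^{-2j/5}.$$
By H\"older's inequality, $\BE(S\mid\mathcal E)\le(3L^{-2j/5}Z^{1/10})^{1/j}\le L^{-1/5}$.
\end{proof}

\begin{cor}\label{subset}
Let $C\subset G$ have density at least $|D|^{-\delta/20}$. The discrepancy of $u_\ell:C\ra\BP^1(\BF_\ell)$ is at most $L^{-1/5}$ on average over $\ell\in\CP$.
\end{cor}

\begin{proof}
Choose $x\in G$ at random, then $w\in R_{i(x)}^\times$ at random, and put $\zeta_\ell=wu_\ell(x)$. The fibre of $X_{U_0(n)}\ra X_U$ above $\xi_i$ is $R_i^\times\backslash\BP^1(\BZ/n)$, and the measure of an orbit is proportional to its size. So Lemma \ref{Duke} gives the hypothesis of Lemma \ref{sieve} with $Z=|D|^\delta$. Apply that lemma to the event that $x\in C$ and $w=1$.
\end{proof}

\subsection{Rigidity}

In this subsection, we show that the coordinates of $x$ can predict those of $gx$ only if $g$ contains a small ideal. We put $\epsilon_0=10^{-8}$.

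\begin{prop}\label{rigid}
Let $g\in G$ and $(\log L)^2\le\Lambda\le10^{-7}\delta\lambda$. Let $C\subset G$ be a set of density at least $e^{-\Lambda}$ on which $i(x)$ and $i(gx)$ are constant. Suppose that there are maps $\theta_\ell:\BP^1(\BF_\ell)\ra\BP^1(\BF_\ell)$ such that
\begin{equation}\label{agree}
u_\ell(gx)=\theta_\ell(u_\ell(x))
\end{equation}
for a proportion at least $1-\epsilon_0$ of the pairs $(\ell,x)\in\CP\times C$. Then $g$ contains an integral ideal of norm at most $e^{10^6\Lambda}$.
\end{prop}

\begin{proof}
Write $i$ and $i'$ for the values of $i(x)$ and $i(gx)$ on $C$. After discarding at most half of $C$, we may assume that each $x\in C$ satisfies \eqref{agree} for a proportion at least $1-2\epsilon_0$ of the primes $\ell$. Let $\rho\ge e^{-\Lambda}/2$ be the density of $C$.

\medskip
\emph{Step 1: recurrence.}
Put $j=\lceil10^4\Lambda/\log L\rceil$. Let $\fa$ and $\fa'$ be independent random products of $j$ distinct ideals $\fl$ with $\ell\in\CP$. By Cauchy--Schwarz, the expected density of $\fa^{-1}C\cap\fa'^{-1}C$ is at least $\rho^2$. The probability that $\fa$ and $\fa'$ share at least $j/2$ primes is at most
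$$2^j(j/|\CP|)^{j/2}\le L^{-j/4}\le\rho^2/2.$$
So some pair with fewer than $j/2$ common primes gives density at least $\rho^2/2$. Cancel its common primes and put $\fb=\fa\ov{\fa'}$. The norm $b$ of $\fb$ is a product of between $j$ and $2j$ distinct primes of $\CP$, so
$$e^{10^4\Lambda}\le b\le e^{10^5\Lambda}.$$
The set $C'=\{x\in C\mid\fb x\in C\}$ has density at least $e^{-3\Lambda}$. Let $\CP'$ be the set of primes of $\CP$ not dividing $b$.

\medskip
\emph{Step 2: pairs of quaternions.}
Let $\Gamma\subset R_i$ and $\Gamma'\subset R_{i'}$ be the sets of elements of reduced norm $b$. Each has at most $24\prod_{\ell\mid b}(\ell+1)\le48b$ elements. Let $\tau\in\wh K^\times$ be an idele generating $\fb$ and supported at $b$. For every $x\in G$, choose $\gamma(x)\in B^\times$ with
$$\gamma(x)\,\omega_{\fb x}\in\omega_x\tau\wh\CO_K^\times.$$
For $x\in C'$, we have $\gamma(x)\in\Gamma$ and $\gamma(gx)\in\Gamma'$. Moreover,
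\begin{equation}\label{move}
u_\ell(x)=\gamma(x)u_\ell(\fb x),\qquad u_\ell(gx)=\gamma(gx)u_\ell(g\fb x)\qquad(\ell\in\CP').
\end{equation}

For $x\in C'$, we have $\omega_xU=\xi_iU$ and $\omega_x\tau U=\gamma(x)\xi_iU$. So $\gamma(x)$ determines the special point of $x$ at level $U\cap\tau U\tau^{-1}$. A point at this level has measure at most $12/b$. By Lemma \ref{Duke}, each fibre of $\gamma:C'\ra\Gamma$ has density at most $24/b$ in $G$.

Let $\Gamma_0$ be the set of $\gamma\in\Gamma$ for which there is $\gamma'\in\Gamma'$ such that
$$C(\gamma)=\{x\in C'\mid\gamma(x)=\gamma,\ \gamma(gx)=\gamma'\}$$
has density at least $b^{-3}$ in $G$. Fix one such $\gamma'$ for each $\gamma\in\Gamma_0$. The $x\in C'$ with $\gamma(x)\notin\Gamma_0$ have density at most $48^2/b$. Therefore
$$|\Gamma_0|\ge\frac b{24}\Big(e^{-3\Lambda}-\frac{48^2}b\Big)\ge e^{-4\Lambda}|\Gamma|.$$

\medskip
\emph{Step 3: the set $\Gamma_0$ is equidistributed modulo most primes.}
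For $\ell\in\CP'$, let $\Delta_\ell\subset\PGL_2(\BF_\ell)$ be the coset of $\PSL_2(\BF_\ell)$ of determinant $b$ modulo squares. Let $n\le b^{1/20}$ be a product of distinct primes of $\CP'$. Then $|X_{U(n)}|\le|X_U|n^3\le b^{1/5}$.

Let $\phi$ be the indicator function of the point $\xi_i$ of $X_{U(n)}$. Let $\kappa\in\prod_{\ell\mid n}\GL_2(\BZ_\ell)$ have image in $\prod_{\ell\mid n}\Delta_\ell$. The number of $\gamma\in\Gamma$ with the same image as $\kappa$ in $\PGL_2(\BZ/n)$ equals $(T_b\phi)(\xi_i\kappa)$, up to a factor independent of $\kappa$.

Write $\phi=\phi_0+\phi_1$, where $\phi_0$ is constant and $\phi_1$ has mean zero on each $U(n)$-component. By (F2) and the condition on $\det\kappa$, all the $T_b$-neighbours of $\xi_i\kappa$ lie in the $U(n)$-component of $\xi_i$. So $(T_b\phi_0)(\xi_i\kappa)$ is independent of $\kappa$ and is $\gg b^{4/5}$. By (F1) and (F3),
$$(T_b\phi_1)(\xi_i\kappa)\ll4^jb^{1/2}|X_{U(n)}|^{1/2}\le b^{7/10}.$$
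Thus $\Gamma\ra\prod_{\ell\mid n}\Delta_\ell$ has discrepancy at most $b^{-1/20}$. We apply Lemma \ref{sieve} with $Z=b^{1/20}$ and $\mathcal E=\Gamma_0$. It shows that $\Gamma_0\ra\Delta_\ell$ has discrepancy $o(1)$ on average over $\ell\in\CP'$.

\medskip
\emph{Step 4: most of the maps $\theta_\ell$ are nearly projective.}
For two self-maps of $\BP^1(\BF_\ell)$, let $\dist$ denote the proportion of points where they differ. Let $\gamma\in\Gamma_0$ and $x\in C(\gamma)$. If \eqref{agree} holds for both $x$ and $\fb x$, then \eqref{move} shows that $\theta_\ell\gamma$ and $\gamma'\theta_\ell$ agree at $u_\ell(\fb x)$. Since $b^{-3}\ge|D|^{-\delta/20}$, Corollary \ref{subset} applies to $\fb C(\gamma)$. Hence $\dist(\theta_\ell\gamma,\gamma'\theta_\ell)\le5\epsilon_0$ on average over $\ell\in\CP'$.

Put $\epsilon_1=10^{-3}$. Call $\ell\in\CP'$ \emph{good} if the following hold.
\begin{itemize}
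\item[(a)] $\dist(\theta_\ell\gamma,\gamma'\theta_\ell)\le\epsilon_1$ for at least $99\%$ of the $\gamma\in\Gamma_0$.
\item[(b)] Equation \eqref{agree} holds for at least $99\%$ of the $x\in C$.
\item[(c)] The maps $\Gamma_0\ra\Delta_\ell$, $u_\ell|_C$ and $u_\ell|_{gC}$ have discrepancy at most $1/100$.
\end{itemize}
By Markov's inequality, Step 3 and Corollary \ref{subset}, at least $90\%$ of the primes of $\CP$ are good.

Fix a good prime $\ell$. For $\sigma,\sigma'\in\PGL_2(\BF_\ell)$, put $e(\sigma,\sigma')=\dist(\theta_\ell\sigma,\sigma'\theta_\ell)$. This function on $\PGL_2(\BF_\ell)^2$ is subadditive and invariant under inversion. By (b) and (c), the map $\theta_\ell$ has discrepancy at most $3/100$. A non-trivial projective transformation has at most two fixed points. Therefore
\begin{equation}\label{gap}
e(1,\sigma')>1/2\qquad\text{for }\sigma'\ne1.
\end{equation}

The elements $\gamma$ satisfying the inequality in (a) cover more than half of $\Delta_\ell$. So every $\sigma\in\PSL_2(\BF_\ell)$ is a quotient of two of them, and there is $\sigma'$ with $e(\sigma,\sigma')\le2\epsilon_1$. By \eqref{gap}, this $\sigma'$ is unique and $\sigma\mapsto\sigma'$ is a homomorphism. It is non-trivial. Otherwise, averaging over $\sigma$ would show that $\theta_\ell$ is constant on a set of density at least $1-2\epsilon_1$.

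The group $\PSL_2(\BF_\ell)$ is simple, with automorphism group $\PGL_2(\BF_\ell)$. Hence $\sigma'=\beta_\ell\sigma\beta_\ell^{-1}$ for some $\beta_\ell\in\GL_2(\BF_\ell)$. The map $\theta'=\beta_\ell^{-1}\theta_\ell$ satisfies $\dist(\theta'\sigma,\sigma\theta')\le2\epsilon_1$ for all $\sigma$. If $\theta'(z)\ne z$, double transitivity shows that $\theta'(\sigma z)=\sigma\theta'(z)$ for a proportion at most $1/\ell$ of the $\sigma$. Thus
$$\dist(\theta_\ell,\beta_\ell)\le3\epsilon_1.$$
If $\gamma$ satisfies the inequality in (a), then $\dist(\beta_\ell\gamma,\gamma'\beta_\ell)\le7\epsilon_1$, so these two projective transformations are equal. As $\gamma$ and $\gamma'$ have the same norm, $\gamma'\beta_\ell\equiv\pm\beta_\ell\gamma\bmod\ell$.

\medskip
\emph{Step 5: lifting to $B$.}
Choose $\gamma_1,\gamma_2\in\Gamma_0$ and $x\in C$ independently at random. For a good prime $\ell$, the following hold together with probability at least $9/10$:
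\begin{equation}\label{triple}
\gamma_1\gamma_2\not\equiv\gamma_2\gamma_1,\qquad\gamma_1'\beta_\ell\equiv\pm\beta_\ell\gamma_1,\qquad\gamma_2'\beta_\ell\equiv\pm\beta_\ell\gamma_2\pmod\ell,\qquad u_\ell(gx)=\beta_\ell u_\ell(x).
\end{equation}
So we can fix a triple $(\gamma_1,\gamma_2,x)$ and a set $\CQ$ of at least $|\CP|/5\ge\lambda^2$ primes for which \eqref{triple} holds with the same signs. Replacing $\gamma_1'$ or $\gamma_2'$ by its negative, we may assume that both signs are $+$.

Consider the lattice $M=B\cap\xi_{i'}\wh R\xi_i^{-1}$. It is an $(R_{i'},R_i)$-bimodule, and $M_\ell=M_2(\BZ_\ell)$ for $\ell\in\CP$. Let $\deg\beta$ be the non-negative generator of $\Nrd(\xi_{i'}^{-1}\beta\xi_i)\wh\BZ$. This is a constant multiple of $\Nrd(\beta)$. It is an integral positive definite form on $M$ of discriminant $N_R^2$. The vectors of a Minkowski reduced basis of $M$ have degree $O(N_R^2)$, and the coordinates of $\beta$ in this basis are $O(\sqrt{\deg\beta})$.

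In this basis, the matrix of
$$M\ra M^2,\qquad\beta\mapsto(\gamma_1'\beta-\beta\gamma_1,\ \gamma_2'\beta-\beta\gamma_2)$$
has entries $O(N_R\sqrt b)$, so they are at most $b$ in absolute value. Only scalars commute with two non-commuting $2\times2$ matrices. Hence for $\ell\in\CQ$, the kernel modulo $\ell$ is the line spanned by $\beta_\ell$. The $4\times4$ minors are at most $24b^4\le|D|$ in absolute value and are divisible by all the primes of $\CQ$. So they vanish, and the matrix has rank three. By Cramer's rule, its kernel is generated by a primitive vector $\beta$ with $\deg\beta\le b^7$. Modulo each $\ell\in\CQ$, this $\beta$ is a non-zero multiple of $\beta_\ell$.

Now put $\beta'=v(gx)\beta-\beta v(x)\in M$. By the last relation in \eqref{triple}, $\beta'$ annihilates the line $u_\ell(x)$ modulo $\ell$. So every $\ell\in\CQ$ divides $\deg\beta'$. But $\deg\beta'\le4|D|b^7\le|D|^2$, and hence $\beta'=0$.

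This means that $\alpha_{gx}^{-1}\beta\alpha_x$ commutes with $\sqrt D$, and so lies in $K^\times$. Consequently
$$\omega_{gx}^{-1}\beta\omega_x=t_{gx}^{-1}(\alpha_{gx}^{-1}\beta\alpha_x)t_x\in\wh R\cap\wh K=\wh\CO_K.$$
This idele generates an integral ideal of norm $\deg\beta\le e^{10^6\Lambda}$ in the class $g^{-1}$. Its conjugate lies in $g$.
\end{proof}

\subsection{Linear relations}

We prove two complementary estimates for the expressions \eqref{shape}. The first says that not too many of them vanish.

\begin{prop}\label{code}
There is an absolute constant $A_0$ with the following property. Let $H\subset G$ be a subgroup of odd order $m$. Let $\Lambda$ be a real number and $k$ an integer with
$$\Lambda\le10^{-8}\delta\lambda/m,\qquad A_0m\log(2m)\le k\le\Lambda/(\log L)^2.$$
Let $C\subset G$ be a set of density at least $e^{-\Lambda}$ on which $i(gx)$ is constant for each $g\in H$. Let $n\le|D|$ be a positive integer.

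Then there is a product $q$ of $k$ distinct primes of $\CP$, prime to $n$, such that the following holds. As $(\phi_g)_{g\in H}$ runs over the tuples of functions $\BP^1(\BZ/q)\ra\BF$ satisfying
\begin{equation}\label{relation}
\sum_{g\in H}\phi_g(u_q(gx))=0\qquad\text{for all }x\in C,
\end{equation}
the functions $\phi_1$ form a space of dimension at most $9q/10$.
\end{prop}

\begin{proof}
\emph{Step 1: one prime.}
Let $C'\subset C$ satisfy $|C'|\ge e^{-\Lambda}|C|$. For $g\in H$ and $(\ell,x)\in\CP\times C'$, put
$$\rho_g(C',\ell,x)=\frac{\ell+1}{|C'|}\cdot\#\{x'\in C'\mid u_\ell(x')=u_\ell(x),\ u_\ell(gx')=u_\ell(gx)\}.$$
Clearly $\rho_g\le\rho_1$. By Corollary \ref{subset}, a random pair $(\ell,x)$ satisfies
\begin{equation}\label{upper}
\Pr\big(\rho_1>1+L^{-1/10}\big)\le2L^{-1/10}.
\end{equation}
We claim that
\begin{equation}\label{drop}
\Pr(\rho_g\le3/4)\ge\epsilon_0/2\qquad\text{for }g\ne1.
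\end{equation}

Let $\theta_\ell(z)$ be a most frequent value of $u_\ell(gx)$ among the $x\in C'$ with $u_\ell(x)=z$. Then \eqref{agree} holds whenever $\rho_g>3/4$ and $\rho_1\le1+L^{-1/10}$. If \eqref{drop} fails, Proposition \ref{rigid} therefore applies to $C'$ with $2\Lambda$ in place of $\Lambda$. It gives an integral ideal $\fc$ in $g$ such that the principal ideal $\fc^m$ has norm at most $|D|^{1/50}$. An element of $\CO_K$ of norm less than $|D|/4$ is rational. So $\fc=\ov\fc$ and $g^2=1$. This is impossible since $m$ is odd, and the claim follows.

\medskip
\emph{Step 2: $k$ primes.}
Choose $x\in C$ and $\ell_1,\dots,\ell_k\in\CP$ independently at random. Fix $g\in H$. Let $C_j$ be the set of $x'\in C$ with $u_\ell(x')=u_\ell(x)$ and $u_\ell(gx')=u_\ell(gx)$ for $\ell=\ell_1,\dots,\ell_j$. Put $r_j=\rho_g(C_{j-1},\ell_j,x)$, so that
$$\frac{|C_k|}{|C|}=\prod_{j=1}^k\frac{r_j}{\ell_j+1}.$$
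Given $\ell_1,\dots,\ell_{j-1}$ and $C_{j-1}$, the pair $(\ell_j,x)$ is uniform on $\CP\times C_{j-1}$. We exclude three events.
\begin{itemize}
\item The event $|C_k|<e^{-\Lambda}|C|$. Its probability is at most $(2L+1)^{2k}e^{-\Lambda}\le e^{-\Lambda/2}$.
\item The event that $|C_k|\ge e^{-\Lambda}|C|$ and some $r_j$ exceeds $1+L^{-1/10}$. By \eqref{upper}, its probability is at most $2kL^{-1/10}$.
\item For $g\ne1$, the event that $|C_k|\ge e^{-\Lambda}|C|$ and fewer than $\epsilon_0k/4$ of the $r_j$ are at most $3/4$. By \eqref{drop} and Azuma's inequality, its probability is at most $\exp(-\epsilon_0^2k/32)$.
\end{itemize}
Note that $mk=o(L^{1/10})$. If $A_0$ is large, these probabilities sum over $g\in H$ to at most $1/20$. With probability $1-o(1)$, the $\ell_j$ are distinct and do not divide $n$.

We can therefore fix such primes, with product $q$, and a subset $C^*\subset C$ with $|C^*|\ge\frac9{10}|C|$ whose elements avoid all the excluded events. Put
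$$\psi=|\BP^1(\BZ/q)|=(1+o(1))q,\qquad t=5(100m)^m.$$
For $x\in C^*$ and $g\ne1$, we obtain
\begin{align}
\#\{x'\in C\mid u_q(x')=u_q(x)\}&\le\frac{2|C|}\psi,\label{single}\\
\#\{x'\in C\mid u_q(x')=u_q(x),\ u_q(gx')=u_q(gx)\}&\le\Big(\frac34\Big)^{\epsilon_0k/4}\frac{2|C|}\psi\le\frac{|C|}{2mt\psi}.\label{pair}
\end{align}
The last inequality again holds if $A_0$ is large.

\medskip
\emph{Step 3: sampling.}
We now follow the idea of \cite{KT}. Call $z\in\BP^1(\BZ/q)$ \emph{heavy} if it has at least $|C|/(2\psi)$ preimages in $C^*$ under $u_q$. By \eqref{single}, at least $\psi/5$ points are heavy. For a heavy $z$, we can choose preimages $x_1,\dots,x_t\in C^*$ one after another so that the sets
$$S_j(z)=\{(g,u_q(gx_j))\mid g\in H,\ g\ne1\}$$
are pairwise disjoint. Indeed, by \eqref{pair}, each choice rules out fewer than $|C|/(2t\psi)$ preimages.

Form a random subset $T$ of $(H\setminus\{1\})\times\BP^1(\BZ/q)$ by including each element independently with probability $1/(100m)$. Call $z$ \emph{recovered} if it is heavy and $T$ contains some $S_j(z)$. A heavy point fails to be recovered with probability at most $(1-(100m)^{1-m})^t\le e^{-5}$. Hence there is a choice of $T$ with
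$$|T|+\#\{z\text{ not recovered}\}\le\Big(\frac1{100}+\frac45+\frac1{100}\Big)\psi\le\frac9{10}q.$$
Suppose that a solution of \eqref{relation} vanishes on $T$, and that $\phi_1$ vanishes at the points which are not recovered. Then \eqref{relation} at the points $x_j$ shows that $\phi_1=0$. So $\phi_1$ is determined by at most $9q/10$ linear forms in the solution.
\end{proof}

The second estimate says that the translates of a modular form supply many functions $\phi_1$. Let $f:X_U\ra\BF$ be a function and $q$ a product of distinct primes of $\CP$. For $\omega\in\Omega$, define $f_{\omega,q}:\BP^1(\BZ/q)\ra\BF$ by
$$f_{\omega,q}(\kappa\cdot\infty)=f(\omega\kappa\varpi_q),\qquad\kappa\in\prod_{\ell\mid q}\GL_2(\BZ_\ell).$$
We have $f_{\omega\kappa,q}(z)=f_{\omega,q}(\kappa z)$ for $\kappa\in U$. In particular, $f_{\omega,q}$ depends only on the image of $\omega$ in $X_{U(q)}$.

\begin{prop}\label{span}
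There is an absolute constant $A_1$ with the following property. Suppose that $f$ is non-constant on some $U$-component. Let $k\ge1$, and let $n$ be a product of $\nu\ge A_1k\log L$ distinct primes of $\CP$. Then there is $\omega\in\Omega$ such that
$$\dim_\BF\big\langle f_{\omega\varpi_d^2,q}\ :\ d\mid n\big\rangle\ge q$$
for every product $q$ of $k$ distinct primes of $\CP$ not dividing $n$.
\end{prop}

\begin{proof}
Let $\Omega_0$ be a $U$-component on which $f$ is non-constant, and put $f_0=f\cdot1_{\Omega_0}$.

By (S2), $\ell+1$ is invertible in $\BF$ for $\ell\in\CP$. So the space of $\BF$-valued functions on $\BP^1(\BF_\ell)$ is the direct sum of the constants and the space $\St_\ell$ of functions with sum zero. Moreover, $\St_\ell$ is irreducible under $\SL_2(\BF_\ell)$ by \cite{St}. Thus $\St_q=\bigotimes_{\ell\mid q}\St_\ell$ is an irreducible representation of $\SL_2(\BZ/q)$ of dimension $q$.

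We first find, for each $q$, a point $\omega(q)\in\Omega_0$ such that $f_{\omega(q),q}$ has non-zero projection to $\St_q$. The argument is that of Ihara's lemma. For a locally constant function $\phi:\Omega\ra\BF$ invariant under $\GL_2(\BZ_\ell)$, put
$$\partial_\ell\phi(\omega)=\phi(\omega\varpi_\ell)-(\ell+1)^{-1}T_\ell\phi(\omega).$$
Suppose that $\partial_\ell\phi$ factors through $\Nrd$. Then $\phi$ is invariant under both $\SL_2(\BZ_\ell)$ and $\varpi_\ell^{-1}\SL_2(\BZ_\ell)\varpi_\ell$. These groups generate $\SL_2(\BQ_\ell)$. By strong approximation, $\phi$ also factors through $\Nrd$. Since $f_0$ does not, induction shows that $(\prod_{\ell\mid q}\partial_\ell)f_0\neq0$. By (F2), this function is supported on $\Omega_0$. Its value at $\omega\in\Omega_0$ is the value at $\infty$ of the projection of $f_{\omega,q}$ to $\St_q$. This gives $\omega(q)$.

We next find $\omega\in\Omega_0$ such that, for every $q$, the points $\omega\varpi_d^2$ with $d\mid n$ cover the image in $X_{U(q)}$ of the $U(q)$-component of $\omega$. These points lie in that component, as $\Nrd(\varpi_d^2)$ is a square. Fix $q$ and $y\in X_{U(q)}$. Let $\phi$ be the real function obtained from $1_y$ by subtracting its mean on each $U(q)$-component, and put
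$$\Phi(\omega)=2^{-\nu}\sum_{d\mid n}\phi(\omega\varpi_d^2).$$
The inner product of the terms indexed by $d$ and $d'$ is $\langle(\prod_\ell S_\ell)\phi,\phi\rangle$. Here $\ell$ runs over the primes dividing exactly one of $d$ and $d'$, and
$$S_\ell=\frac{T_\ell^2-\ell-1}{\ell(\ell+1)}.$$
By (F3), $S_\ell$ has norm at most $3/\ell$ on the functions in question. Hence
$$\|\Phi\|^2\le\prod_{\ell\mid n}\frac{1+3/\ell}2\le(2/3)^\nu.$$
If $\omega$ lies in the component of $y$ and no $\omega\varpi_d^2$ maps to $y$, then $\Phi(\omega)\le-1/(12|X_{U(q)}|)$. Such $\omega$ have measure at most $144|X_{U(q)}|^2(2/3)^\nu$. The sum of this bound over all $y$ and $q$ is at most $L^{O(k)}(2/3)^\nu$. For large $A_1$ it is less than $\mu(\Omega_0)$, and the required $\omega$ exists.

Finally, $\omega$ and $\omega(q)$ lie in the same $U$-component. So there is $\kappa_0\in\prod_{\ell\mid q}\GL_2(\BZ_\ell)$ such that $\omega(q)\kappa_0\kappa$ lies in the $U(q)$-component of $\omega$ for every $\kappa\in\prod_{\ell\mid q}\SL_2(\BZ_\ell)$. The span in the proposition thus contains the $\SL_2(\BZ/q)$-module generated by $f_{\omega(q)\kappa_0,q}$. This module maps onto $\St_q$.
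\end{proof}

\subsection{Non-vanishing}

For a function $f$ on $X_U$ and $\chi\in\wh G$, define the toric period
$$P_f(\chi)=\sum_{x\in G}\chi(x)^{-1}f(t_x).$$
We do not divide by $h_K$. If $f$ has values in $\BF$, the values of $\chi$ are reduced through $\iota_p$.

\begin{thm}\label{toric}
There is $c=c(A)>0$ with the following property. Assume (S1) and (S2), and let $f:X_U\ra\BF$ be non-constant on some $U$-component. If $m_K\le c\lambda^{1/3}/\log\lambda$, then
$$\#\{\chi\in\wh G\mid P_f(\chi)\ne0\}\ge m_K\exp\Big(\frac{c\lambda}{m_K^2\log\lambda}\Big).$$
\end{thm}

\begin{proof}
Let $H$ be the Sylow $p$-subgroup of $G$, and put $m=m_K$. Consider the function
$$F_H(x)=\sum_{g\in H}f(t_{gx})$$
on $G/H$. Let $r$ be the dimension of the span of its translates. As $|G/H|$ is prime to $p$, exactly $r$ of the Fourier coefficients of $F_H$ are non-zero. Each $\BF^\times$-valued character of $G/H$ is the reduction of exactly $m$ elements of $\wh G$. So the number to be estimated is $mr$.

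Let $c_0>0$ be a small absolute constant, and put
$$k=\lfloor c_0\lambda/(m\log L)^2\rfloor.$$
If $c$ is small in terms of $c_0$ and $A$, the hypothesis on $m$ gives $k\ge A_0m\log(2m)$. Let $n$ be a product of $\lceil A_1k\log L\rceil$ distinct primes of $\CP$. There is an absolute constant $A_2\ge1$ such that $\Lambda=A_2mk(\log L)^2$ satisfies
$$24\big(2n^2|X_U|\big)^{m+1}\le e^\Lambda.$$
We choose $c_0$ so that $\Lambda\le10^{-8}\delta\lambda/m$.

Let $\omega$ be as in Proposition \ref{span}. By Lemma \ref{Duke} and (F1), the $x\in G$ whose special point in $X_{U_0(n^2)}$ is the image of $\omega$ have density at least $1/(48n^2|X_U|)$. Partition these $x$ according to the value of
$$\big(i(gx),u_{n^2}(gx)\big)_{g\in H}.$$
Some part $C$ has density at least $e^{-\Lambda}$. Let $q$ be given by Proposition \ref{code}.

For $g\in H$, put $\wt\omega_g=\xi_{i(gx)}\kappa_g$, where $x\in C$ and $\kappa_g\in\prod_{\ell\mid n}\GL_2(\BZ_\ell)$ is a fixed element sending $\infty$ to $u_{n^2}(gx)$. Then $\omega_{gx}\in\wt\omega_gU_0(n^2)$ for all $x\in C$, and $\wt\omega_g$ is trivial at the primes dividing $q$. Let $\fd$ and $\fq$ be the ideals generated by $\varpi_d$ and $\varpi_q$. For $d\mid n$ and $x\in C$, we obtain
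\begin{equation}\label{expand}
F_H(\fd^2\fq x)=\sum_{g\in H}f(\omega_{gx}\varpi_d^2\varpi_q)=\sum_{g\in H}f_{\wt\omega_g\varpi_d^2,q}(u_q(gx)).
\end{equation}

Consider two linear maps on the space of tuples $(c_d)_{d\mid n}$ of elements of $\BF$:
$$\Psi_1(c_d)=\sum_{d\mid n}c_dF_H(\fd^2\fq\,\cdot\,),\qquad\Psi_2(c_d)=\sum_{d\mid n}c_df_{\wt\omega_1\varpi_d^2,q}.$$
The rank of $\Psi_1$ is at most $r$. We have $\wt\omega_1\in\omega U_0(n^2)$ in $\Omega$. So the functions $f_{\wt\omega_1\varpi_d^2,q}$ differ from the functions $f_{\omega\varpi_d^2,q}$ by one permutation of $\BP^1(\BZ/q)$, independent of $d$. Hence $\Psi_2$ has rank at least $q$. By \eqref{expand} and Proposition \ref{code}, the space $\Psi_2(\ker\Psi_1)$ has dimension at most $9q/10$. Therefore
$$r\ge\frac q{10}\ge\frac{L^k}{10}\ge\exp\Big(\frac{c\lambda}{m^2\log\lambda}\Big)$$
if $c$ is small enough.
\end{proof}

\subsection{Tate--Shafarevich groups I}

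In this subsection, we pass from unit periods to Tate--Shafarevich groups, without any assumption on $h_K$.

Let $E$ be a non-CM elliptic curve over $\BQ$ of conductor $N$. We call $p$ \emph{admissible} if it lies outside a finite set $\Sigma_E$. This set depends only on $E$, and we enlarge it finitely many times below. To begin with, we require that $p\nmid6N$, that $G_\BQ\ra\GL(E[p])$ is surjective, and that $p\nmid\ord_v(j_E)$ whenever $\ord_v(j_E)<0$.

Given $K$, let $B$ be the quaternion algebra over $\BQ$ which ramifies at a prime $v$ exactly when $\prod_{w\mid v}\epsilon(E/K_w)=-1$. It contains $K$. It is definite if and only if the root number $\epsilon(E/K)$ is $+1$. We apply the theory of test vectors \cite[\S1]{CST} to the trivial character. It gives an order $R\supset\CO_K$ of reduced discriminant $N$, and a line of $\wh R^\times$-invariant test vectors, defined over $\BQ$, in the representation of $\wh B^\times$ attached to $E$.

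Up to the action of $\wh B^\times$, these data depend only on the algebras $K_v$ for $v\mid N$. Class numbers of orders are finite. So only finitely many triples (algebra, order, line) occur up to isomorphism as $K$ varies. We fix a non-zero vector $f$ on each of these lines.

For the rest of this subsection, suppose that $\epsilon(E/K)=+1$. We take $f$ to be an integer-valued function on $X_U$. It has mean zero on every $U$-component, so it is non-constant on one of them. We enlarge $\Sigma_E$ so that the same is true of $f$ modulo $p$.

Let $H_\chi\subset H_K$ be the field cut out by $\chi$. We quote the following.

\begin{thm}[Waldspurger, Nekov\'a\v{r}, Burungale--Hida--Tian]\label{ES0}
Let $p$ be admissible, and let $|D|$ be large in terms of $E$ and $p$. Let $\chi\in\wh G$ satisfy $P_f(\chi)\ne0$.
\begin{enumerate}
\item We have $L(1,E,\chi)\ne0$, and the groups $E(H_\chi)^\chi$ and $\Sha(E/H_\chi)^\chi$ are finite.
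\item If $\chi$ has order prime to $p$ and $P_f(\chi)$ is a $\fp_\chi$-unit, then $\Sha(E/H_\chi)^\chi$ has trivial $\fp_\chi$-part.
\end{enumerate}
\end{thm}

Part (1) is due to \cite{Wa} and \cite{N}, the latter building on Bertolini--Darmon \cite{BD2}. For part (2), \cite[2.9.6]{N} shows that the $\fp_\chi$-part is annihilated by $P_f(\chi)\fp_\chi^{C_\chi}$. Here $C_\chi$ is a sum of multiples of the valuation of $[H_\chi:K]$ and of constants attached to the Galois image, the bad primes and the Eisenstein ideal. It is shown in \cite[\S2.3]{BHT} that these constants vanish for $p$ outside a finite set and large $|D|$. The hypothesis $p\nmid h_K$ is imposed there. In that argument it serves only to normalise the period and to ensure that $p\nmid[H_\chi:K]$, which is our assumption in (2).

By restriction and corestriction, the finiteness in (1) also holds over $H_K$. For the $\fp_\chi$-part we need a finer comparison.

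\begin{lem}\label{control}
Let $p$ be admissible and $K\subset H'\subset H_K$. Then $E(H_K)[p]=0$, and restriction is an isomorphism
$$\Sel_p(E/H')\simeq\Sel_p(E/H_K)^{\Gal(H_K/H')}.$$
\end{lem}

\begin{proof}
The group $\Gal(H_K/\BQ)$ is solvable and $\SL_2(\BF_p)$ is perfect. So the image of $G_{H_K}$ in $\GL(E[p])$ contains $\SL_2(\BF_p)$, and $E(H_K)[p]=0$. Inflation--restriction now gives the isomorphism for $H^1(\,\cdot\,,E[p])$.

It remains to compare the local conditions at finite places $w\mid v$ of $H_K/H'$. This extension is unramified. So the kernel of $H^1(H'_v,E)\ra H^1(H_{K,w},E)$ is killed by the order of the geometric component group of $E$ at $v$ (\cite[I.3.8]{Mi}). That order is at most $4$ unless the reduction is multiplicative. In that case it divides twice the valuation of $j_E$ at the rational prime below $v$. In both cases it is prime to $p$.
\end{proof}

Write $G=H\times G'$, with $H$ the Sylow $p$-subgroup. For an $\BF_p[G]$-module $M$ and $\chi\in\wh G$, let $M_\chi\subset M\otimes\BF$ be the subspace on which $G'$ acts by the reduction of $\chi$. The functor $M\mapsto M_\chi$ is exact. If $\Sha(E/H_K)[p]_\chi=0$, then $\Sha(E/H_K)^\chi$ has trivial $\fp_\chi$-part. Let $\chi_0$ be the character which is trivial on $H$ and agrees with $\chi$ on $G'$. Lemma \ref{control} gives
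\begin{equation}\label{invariants}
\big(\Sel_p(E/H_K)_\chi\big)^H\simeq\Sel_p(E/H_{\chi_0})_\chi.
\end{equation}

\begin{prop}\label{Sha0}
Let $p$ be admissible, and let $|D|$ be large in terms of $E$ and $p$. If $P_f(\chi)$ is a $\fp_\chi$-unit, then $\chi$ is algebraically $p$-regular for $E$.
\end{prop}

\begin{proof}
The statements on ranks and finiteness follow from Theorem \ref{ES0}(1). The characters $\chi$ and $\chi_0$ have the same reduction, so $P_f(\chi_0)$ is also a unit. By Theorem \ref{ES0} for $\chi_0$, the right side of \eqref{invariants} vanishes. A non-zero $\BF[H]$-module has non-zero invariants. Hence $\Sel_p(E/H_K)_\chi=0$.
\end{proof}

\section{Heegner Points}

This section deals with root number $-1$. After fixing the data in \S3.1, we find suitable primes of supersingular reduction in \S3.2. They allow us to deduce the indivisibility of Heegner points from Theorem \ref{toric} in \S3.3. The consequence for Tate--Shafarevich groups is in \S3.4.

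\subsection{Setup}

We keep the notation of \S2.6 and suppose that $\epsilon(E/K)=-1$, so that $B$ is indefinite. Let $Y$ be the complete Shimura curve over $\BQ$ of level $\wh R^\times$. As in \cite{YZZ} and \cite{CST}, a multiple of the test vector is a non-constant morphism
$$f:Y\ra E$$
over $\BQ$, normalised by the Hodge class. After a further multiplication by an integer, we have $f(T_\ell z)=a_\ell(E)f(z)$ for all points $z$ and all primes $\ell\nmid N$. Only finitely many pairs $(Y,f)$ occur as $K$ varies.

The inclusion $\CO_K\subset R$ gives a CM point $z_K\in Y(H_K)$. For $\chi\in\wh G$, the Heegner point is
$$P_f(\chi)=\sum_{x\in G}f(z_K)^x\otimes\chi(x)^{-1}\in E(H_K)^\chi.$$
We call it \emph{indivisible} if its image in $E(H_K)\otimes\BF$ is non-zero. Since $E(H_K)[p]=0$, an indivisible Heegner point has infinite order.

\subsection{Supersingular reduction}

We recall the description of the supersingular locus (\cite{Ca} and \cite[\S3]{CV}). Let $\ell_0$ be a large prime. The curve $Y$ has good reduction at $\ell_0$, the morphism $f$ extends to the smooth model, and the supersingular points are defined over $\BF_{\ell_0^2}$.

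Suppose that $\ell_0$ is inert in $K$, and fix a prime of $H_K$ above it. Let $B'$ be the definite quaternion algebra obtained from $B$ by changing the invariants at $\ell_0$ and $\infty$. There is an order $R'\supset\CO_K$ of $B'$, of reduced discriminant $N\ell_0$, with the following property. The set of supersingular points is identified with the Shimura set $X_{U'}$ of level $U'=\wh R'^\times$, compatibly with $T_\ell$ for $\ell\nmid N\ell_0$. Under this identification, $z_K^x$ reduces to the special point of $x$. Another normalisation of the reciprocity map replaces $x$ by $x^{-1}$, which does not affect our counts.

\begin{lem}\label{aux}
After enlarging $\Sigma_E$, the following holds for admissible $p$. There are a finite Galois extension $M/\BQ$ and an element $\sigma\in\Gal(M/\BQ)$, depending only on $(Y,f)$ and $p$, with this property. For every large prime $\ell_0$ with Frobenius conjugate to $\sigma$, some supersingular point $y\in Y(\BF_{\ell_0^2})$ satisfies $f(y)\notin pE(\BF_{\ell_0^2})$.
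\end{lem}

\begin{proof}
Fix an imaginary quadratic field $K_0\subset B$. The points with CM by $K_0$ are Zariski dense in $Y$ and are defined over ring class fields of $K_0$. By Serre's open image theorem, $E(K_0^{\mathrm{ab}})$ has finite torsion. So one of these points $z_0$ has an image $Q=f(z_0)$ of infinite order. Let $H_0$ be a ring class field over which $z_0$ is defined. We add to $\Sigma_E$ the finitely many $p$ with $Q\in pE(H_0)$.

Let $\tau$ denote complex conjugation. For a suitable sign, $Q'=Q\pm\tau Q$ does not lie in $pE(H_0)$. Put
$$M_0=H_0(E[p]),\qquad M=H_0\big(\tfrac1pE(H_0)\big).$$
Both fields are Galois over $\BQ$. The group $\Gal(M_0/H_0)$ contains $\SL_2(\BF_p)$. So it acts irreducibly on $E[p]$, and $H^1(\Gal(M_0/H_0),E[p])=0$. Hence the Kummer homomorphism $\kappa:\Gal(M/M_0)\ra E[p]$ of $Q'$ is surjective.

Choose $\nu\in\Gal(M/M_0)$ with $(1\pm\tau)\kappa(\nu)\ne0$, and put $\sigma=\tau\nu$. Then $\sigma^2\in\Gal(M/M_0)$ and
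$$\kappa(\sigma^2)=\kappa(\tau\nu\tau)+\kappa(\nu)=(1\pm\tau)\kappa(\nu)\ne0.$$
Take a prime of $M$ above $\ell_0$ with Frobenius $\sigma$. Then $\ell_0$ is inert in $K_0$, so $z_0$ reduces to a supersingular point $y$. The residue field of $H_0$ is $\BF_{\ell_0^2}$, and its Frobenius $\sigma^2$ moves every $p$-division point of $Q'$. Thus the reduction of $Q'$ does not lie in $pE(\BF_{\ell_0^2})$. This reduction is $(1\pm\mathrm{Frob}_{\ell_0})f(y)$, so $f(y)\notin pE(\BF_{\ell_0^2})$.
\end{proof}

\subsection{$p$-indivisibility of Heegner points}

We keep the notation $\lambda=\log|D|$ and $L=\lambda^A$, and the constant $c=c(A)$ of Theorem \ref{toric}.

\begin{thm}\label{Heegner}
Let $p$ be admissible, and let $|D|$ be large in terms of $E$, $p$ and $A$. Suppose that $[L,2L]$ contains
\begin{itemize}
\item[(i)] a prime $\ell_0$ which is inert in $K$ and has Frobenius as in Lemma \ref{aux}, and
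\item[(ii)] at least $L^{9/10}$ primes $\ell\equiv1\bmod 8pN$ which split in $K$.
\end{itemize}
If $m_K\le c\lambda^{1/3}/\log\lambda$, then
$$\#\{\chi\in\wh G\mid\text{$P_f(\chi)$ is indivisible}\}\ge m_K\exp\Big(\frac{c\lambda}{m_K^2\log\lambda}\Big).$$
\end{thm}

\begin{proof}
By Lemma \ref{aux}, there is a homomorphism $E(\BF_{\ell_0^2})\ra\BF_p$ whose composite with $f$ is a non-zero function $f':X_{U'}\ra\BF_p$. We have $T_\ell f'=a_\ell(E)f'$ for $\ell\nmid N\ell_0$.

The element $-1$ lies in the commutator subgroup of $\GL_2(\BF_p)$. So there is a prime $\ell\equiv1\bmod8pN$, different from $\ell_0$, whose Frobenius acts on $E[p]$ as $-1$. For this prime, $T_\ell f'=-2f'$. If $f'$ were constant on every $U'$-component, then (F2) would give $T_\ell f'=(\ell+1)f'=2f'$. Hence $f'$ is non-constant on some component.

The order $R'$ and the primes in (ii) satisfy (S1) and (S2), because $N\ell_0\le L^2$ and $\gcd(N\ell_0,D)$ divides $N$. So Theorem \ref{toric} applies to $f'$. The period $P_{f'}(\chi)$ is the image of $P_f(\chi)$ under a linear map $E(H_K)\otimes\BF\ra\BF$. Whenever it is non-zero, $P_f(\chi)$ is indivisible.
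\end{proof}

\subsection{Tate--Shafarevich groups II}

We quote the counterpart of Theorem \ref{ES0}.

\begin{thm}[Yuan--Zhang--Zhang, Nekov\'a\v{r}, Burungale--Hida--Tian]\label{ES1}
Let $p$ be admissible, and let $|D|$ be large in terms of $E$ and $p$. Let $\chi\in\wh G$ be such that $P_f(\chi)$ has infinite order.
\begin{enumerate}
\item The function $L(s,E,\chi)$ has a simple zero at $s=1$, the $\BZ[\chi]$-module $E(H_\chi)^\chi$ has rank one, and $\Sha(E/H_\chi)^\chi$ is finite.
\item If $\chi$ has order prime to $p$ and $P_f(\chi)$ is indivisible, then $\Sha(E/H_\chi)^\chi$ has trivial $\fp_\chi$-part.
\end{enumerate}
\end{thm}

Part (1) is the Gross--Zagier formula \cite{YZZ} together with Nekov\'a\v{r}'s extension \cite{N0} of Kolyvagin's theorem. Part (2) follows from the explicit annihilators of \cite[7.5.3 and 7.6.5]{N0}. Their exponents are shown to vanish in \cite[\S3.5]{BHT}, for $p$ outside a finite set and large $|D|$. The hypothesis $p\nmid h_K$ is used there only for the constants $C_4$ and $C_5$. These are attached to $\chi^2$ and to $[H_\chi:K]$, and they vanish when $\chi$ has order prime to $p$.

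\begin{prop}\label{Sha1}
Let $p$ be admissible, and let $|D|$ be large in terms of $E$ and $p$. If $P_f(\chi)$ is indivisible, then $\chi$ is algebraically $p$-regular for $E$.
\end{prop}

\begin{proof}
The statements on ranks and finiteness follow from Theorem \ref{ES1}(1). The points $P_f(\chi)$ and $P_f(\chi_0)$ have the same image in $E(H_K)\otimes\BF$. By Theorem \ref{ES1} for $\chi_0$, the right side of \eqref{invariants} has dimension one. An $\BF[H]$-module with one-dimensional invariants embeds into $\BF[H]$. Hence
$$\dim_\BF\Sel_p(E/H_K)_\chi\le|H|.$$

Let $y$ be the projection of $f(z_K)$ to $(E(H_K)/p)_\chi$. Then $\sum_{g\in H}gy$ is the image of $|G'|^{-1}P_f(\chi)$, so it is non-zero. Every non-zero ideal of $\BF[H]$ contains $\sum_{g\in H}g$. So $y$ has trivial annihilator, and
$$\dim_\BF(E(H_K)/p)_\chi\ge|H|.$$
The Kummer sequence now gives $\Sha(E/H_K)[p]_\chi=0$.
\end{proof}

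\section{Main results}

It remains to supply the auxiliary primes and to assemble the results of \S2 and \S3.

\subsection{Small primes}

Fix a finite Galois extension $M/\BQ$ and a real number $A\ge10$.

\begin{defn}
An imaginary quadratic field $K$ is $(M,A)$-balanced if the following holds, with $L=(\log|D_K|)^A$. For each conjugacy class of $\Gal(M/\BQ)$, among the primes in $[L,2L]$ with Frobenius in that class, at least $L^{9/10}$ split in $K$ and at least $L^{9/10}$ are inert in $K$.
\end{defn}

The first estimate is Linnik's application of the large sieve.

\begin{lem}\label{most}
The number of fields $K$ with $|D_K|\le X$ which are not $(M,A)$-balanced is $O_{M,A}(X^{3/A})$.
\end{lem}

\begin{proof}
We may restrict to $X/2<|D_K|\le X$ with $X$ large, and to one conjugacy class. Put $L_0=(\log X)^A$. Let $\CQ$ be the set of primes in $[L_0,\frac32L_0]$ with Frobenius in the class. Then $\CQ\subset[L,2L]$, and $|\CQ|\gg_ML_0/\log L_0$. At most $\log X$ of these primes ramify in $K$. So if the condition fails for $K$, then
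$$\Big|\sum_{\ell\in\CQ}\eta_K(\ell)\Big|\ge|\CQ|/2.$$
Put $j=\lfloor2\log X/\log(2L_0)\rfloor$. The $j$-th power of this sum is a character sum of length at most $X^2$. The squares of its coefficients sum to at most $j!\,|\CQ|^j$. By the large sieve for primitive characters (\cite[Thm.\ 7.13]{IK}), the number of such $K$ is
$$\ll X^2(4j/|\CQ|)^j=X^{2/A+o(1)}.\qedhere$$
\end{proof}

The following theorem was announced for Dirichlet $L$-functions by OpenAI \cite{OA}, with the half-plane $\mathrm{Re}(s)>7/8$. For general number fields it is in the preprints of Cureton--Thorner \cite{CT} and, with a larger half-plane, Liu \cite{Li}.

\begin{thm}[Quasi-Riemann hypothesis]\label{QRH}
The Dedekind zeta function of a number field has no zero with $\mathrm{Re}(s)>31/32$.
\end{thm}

\begin{cor}\label{all}
All but finitely many imaginary quadratic fields are $(M,100)$-balanced.
\end{cor}

\begin{proof}
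We may assume that $K\not\subset M$, so that $\Gal(MK/\BQ)=\Gal(M/\BQ)\times\{\pm1\}$. Let $\mathcal C$ be a conjugacy class of this group. The explicit formula of Lagarias--Odlyzko \cite{LO}, combined with Theorem \ref{QRH} for $MK$, gives
$$\sum_{\ell\le t,\ \mathrm{Frob}_\ell\in\mathcal C}\log\ell=\frac{|\mathcal C|}{[MK:\BQ]}\,t+O_M\big(t^{31/32}(\log t)^2\log|D_K|\big).$$
For $t=L$ and $t=2L$, the error term is $o(L)$.
\end{proof}

\subsection{Main results}

Both theorems of the introduction follow from one statement, which does not use Theorem \ref{QRH}.

\begin{thm}\label{main}
Let $E$ be a non-CM elliptic curve over $\BQ$ and $p\notin\Sigma_E$. There is a finite Galois extension $M/\BQ$, depending only on $E$ and $p$, with the following property. Let $A\ge10$, and let $K$ be an $(M,A)$-balanced field with $|D_K|$ large in terms of $E$, $p$ and $A$. Then \eqref{range} implies \eqref{count}, with $c=c(A)$.
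\end{thm}

\begin{proof}
Let $M$ be the compositum of $\BQ(\mu_{8pN})$ and the fields given by Lemma \ref{aux} for the finitely many pairs $(Y,f)$. Let $\CP$ be the set of primes $\ell\equiv1\bmod8pN$ in $[L,2L]$ which split in $K$. As $K$ is balanced, $|\CP|\ge L^{9/10}$.

If $\epsilon(E/K)=+1$, the order $R$ of \S2.6 and the set $\CP$ satisfy (S1) and (S2). We apply Theorem \ref{toric} to $f$ modulo $p$, and then Proposition \ref{Sha0}.

If $\epsilon(E/K)=-1$, both hypotheses of Theorem \ref{Heegner} hold because $K$ is balanced. We apply that theorem, and then Proposition \ref{Sha1}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main0} and \ref{main1}]
For Theorem \ref{main0}, take $A=100$ in Theorem \ref{main} and use Corollary \ref{all}. For Theorem \ref{main1}, take $A=\max(10,3/\epsilon)$ and use Lemma \ref{most}.
\end{proof}

\begin{remark}
When $\epsilon(E/K)=+1$, one may take $M=\BQ(\mu_{8pN})$. In that case Theorem \ref{main0} needs a zero-free half-plane only for Dirichlet $L$-functions.
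\end{remark}

\end{document}
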